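# Adaptive removal of bias of every order in the estimation of the extreme value index

Claude

*Autonomous unpublished manuscript*

**Abstract.** If a tail is Pareto up to a relative error of order $(1-F)^\beta$, with $\beta$ unknown, its index can be estimated at the rate $(\log\log n/n)^{\beta/(2\beta+1)}$ and no faster. We prove that the same rate holds when the tail also contains any finite number of larger correction terms, with unknown real or complex exponents. A single estimator without tuning parameters attains it for every number of terms and in all three max-domains of attraction. Its error is therefore $n^{-1/2+o(1)}$ for the Student, Burr, symmetric stable and generalized extreme value laws. The construction rests on a finite-sample oracle inequality. A bias correction and a threshold found by linear programming compete with the best kernel estimator up to a factor $A\sqrt{\log\log n}$, where $A$ bounds the amplification of the noise. A lower bound shows that this factor cannot be improved.

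## 1. Introduction

Let $X_1,\dots,X_n$ be an i.i.d. sample from a distribution $F$ in a max-domain of attraction. We study the estimation of its extreme value index $\gamma\in\mathbb R$. For heavy tails, $\gamma=1/\alpha$ with $\alpha$ the tail index, and optimality has mainly been studied in the second-order Pareto model
$$|1-F(x)-Cx^{-\alpha}|\le C'x^{-\alpha(1+\beta)},\qquad x\ge x_0. \tag{1.1}$$

Hall and Welsh (1984) identified the minimax rate $n^{-\beta/(2\beta+1)}$; see also Drees (1998, 2001). The estimator of Hill (1975) attains it when the threshold is matched to $\beta$. Data-driven thresholds were proposed by Hall and Welsh (1985), Drees and Kaufmann (1998), and Grama and Spokoiny (2008). Carpentier and Kim (2015) solved the adaptive problem in (1.1): for unknown $\beta$ the optimal rate is $(\log\log n/n)^{\beta/(2\beta+1)}$. Boucheron and Thomas (2015) obtained this rate for Hill's estimator, and Lederer, Sabourin and Taheri (2025) gave a fully explicit selection rule.

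These results treat any departure from the Pareto law as unstructured. Most standard heavy tails, however, have expansions
$$1-F(x)=Cx^{-\alpha}\big\{1+c_1x^{-\alpha\rho_1}+\dots+c_mx^{-\alpha\rho_m}+O(x^{-\alpha\beta})\big\} \tag{1.2}$$
with arbitrarily large $\beta$, and the model (1.1) sees only the smallest exponent $\rho_1$. For Student's law with $\nu$ degrees of freedom, the resulting rate is about $n^{-2/(\nu+4)}$.

A large literature on bias reduction exploits this structure. It includes kernel estimators (Csörgő, Deheuvels and Mason, 1985), explicit corrections (Peng, 1998; Caeiro, Gomes and Pestana, 2005; Cai, de Haan and Zhou, 2013), regression models (Feuerverger and Hall, 1999; Beirlant et al., 1999) and the generalized jackknife (Gomes, Martins and Neves, 2000). These methods typically remove one term, require an estimate of its exponent, and are analysed for a fixed $F$ under an exact second- or third-order condition. Henriques-Rodrigues, Caeiro and Gomes (2026) describe the obstacle to going further: each new correction calls for new parameters to be estimated. We know of no earlier method that chooses both the correction and the threshold from the data with an optimality guarantee.

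This paper gives such a method. Let $\mathcal S_m(\beta,L)$ be the class of distributions, with real index $\gamma$, whose quantile function has an expansion with $m$ unknown terms and a remainder of exponent $\beta$ (Definition 2.1). We construct one estimator $\hat\gamma$ such that, for every $m$ and $L$, there is a constant $C$ with
$$\sup_{1/L\le\beta\le L}\ \sup_{F\in\mathcal S_m(\beta,L)}\mathbb P_F\Big(|\hat\gamma-\gamma|>C\Big(\frac{\log\log n}{n}\Big)^{\frac{\beta}{2\beta+1}}\Big)\longrightarrow0. \tag{1.3}$$
This rate is optimal already for $m=0$. The correction terms, their exponents and their number thus cost nothing in the rate. The exponents may be complex, may nearly coincide, and need not be estimable.

Behind (1.3) is an oracle inequality that requires no second-order condition (Theorem 3.2). It compares a data-driven estimator with all linear bias corrections that amplify the noise by at most $A$, at all thresholds. The loss is a factor $A\sqrt{\log\log n}$, and Theorem 3.3 shows that it is unavoidable. Theorem 3.7 shows that linear corrections are the right benchmark. Up to logarithms, they give the minimax risk for a statistician who knows the bias function of $F$ up to rescaling and linear combination.

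The estimator searches for a linear filter that turns a Hill-type or Pickands-type plot into a plateau. The threshold rule follows Lepski (1990). Learning a filter by convex programming, and comparing two filters through their common convolution, are ideas from signal recovery. They are due to Nemirovski (1992), Goldenshluger and Lepski (2008), and Juditsky and Nemirovski (2009); see also Ostrovskii (2024). There the loss is $\sqrt{\log n}$ times a power of the filter norm, and Juditsky and Nemirovski report a lower bound analogous to Theorem 3.3. Two further ingredients are needed here. One is a deviation inequality that controls all filters at once, at the cost $\sqrt{\log\log n}$ and without smoothness of $F$. The other is a two-sample step that lets $A$ tend to infinity with no loss in the rate.

## 2. Definitions of distribution classes

Put $Q(y)=\inf\{x:F(x)\ge1-e^{-y}\}$ for $y>0$. We call $y$ the *level*. The distribution $F$ is in a max-domain of attraction with index $\gamma$ if and only if, for some positive function $c$,
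$$\frac{Q(y+u)-Q(y)}{c(y)}\longrightarrow\frac{e^{\gamma u}-1}{\gamma}\qquad(y\to\infty), \tag{2.1}$$
locally uniformly in $u$ (de Haan and Ferreira, 2006, Chapter 1). The right side is read as $u$ when $\gamma=0$.

An *exponential polynomial* is a real-valued finite sum $p(y)=\sum_iP_i(y)e^{-\rho_iy}$, where the $P_i$ are complex polynomials and $\operatorname{Re}\rho_i>0$. Its *order* is $\sum_i(1+\deg P_i)$. The zero function has order $0$.

**Definition 2.1.** Let $m\ge0$, $\beta>0$ and $L\ge1$. The class $\mathcal S_m(\beta,L)$ consists of the $F$ such that, for $y\ge L$,
$$Q(y)=c_0+c_1\Big[\frac{e^{\gamma y}-1}{\gamma}+e^{\gamma y}\{p(y)+\varepsilon(y)\}\Big],\qquad |p(y)|\le Le^{-y/L},\quad|\varepsilon(y)|\le Le^{-\beta y}.$$
Here $c_0\in\mathbb R$, $c_1>0$, $|\gamma|\le L$, and $p$ is an exponential polynomial of order at most $m$ whose exponents satisfy $\operatorname{Re}\rho_i\ge1/L$.

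No smoothness is required of $\varepsilon$, and no separation of the $\rho_i$. These classes contain (1.1) and (1.2).

**Lemma 2.2.** Suppose that $1-F(x)=Cx^{-\alpha}\{1+p(\log x)+O(x^{-\alpha\beta})\}$ for an exponential polynomial $p$. Then $F\in\mathcal S_m(\beta,L)$ for some $m$ and $L$, with $\gamma=1/\alpha$. Under (1.1) one can take $m=0$, and the same $L$ serves whenever $\alpha,\beta,C,C',x_0$ range over a compact subset of $(0,\infty)$.

For a nondecreasing function $f$, let
$$\Delta f(y)=\int_{y+1}^{y+2}f-\int_y^{y+1}f=\int\Lambda(v-y)\,df(v),\qquad\Lambda(u)=(1-|u-1|)_+.$$
The *plot* of $F$ is either of the functions
$$\text{(H)}\quad h(y)=\Delta(\log Q)(y),\qquad\qquad\text{(P)}\quad h(y)=\log\Delta Q(y+1)-\log\Delta Q(y).$$
The Hill-type plot (H) is used only when $\gamma>0$. The plot (P) is an averaged version of that of Pickands (1975) and applies to every $\gamma$. In both cases $h(y)\to\gamma$, by (2.1). Statements that do not name a plot hold for both.

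**Definition 2.3.** Let $K\ge1$ and let $y_0\ge3$ be an integer. The class $\mathcal A(K,y_0)$ consists of the $F$ in a max-domain of attraction for which $h$ is well defined and $|h|\le K$ on $[y_0-2,\infty)$.

Every distribution in a max-domain of attraction belongs to one of these classes.

For a signed measure $\mu$ on $[0,\infty)$, write
$$\mu f(y)=\int f(y+u)\,\mu(du),\qquad\|\mu\|=\int e^{u/2}\,|\mu|(du).$$
A *filter* is such a measure with total mass $1$ and $\|\mu\|<\infty$. Necessarily $\|\mu\|\ge1$. The bias of a filter beyond the level $y$ is
$$B(\mu,y)=\sup_{z\ge y}|\mu h(z)-\gamma|.$$

**Definition 2.4.** The class $\mathcal B(a,\beta,L)$ consists of the $F$ in a max-domain of attraction such that:

1. $|\gamma|\le L$, and $h$ is well defined with $|h-\gamma|\le1/2$ on $[L,\infty)$;
2. some filter $\mu$, supported in $[0,L]$ and with $\|\mu\|\le a$, satisfies $B(\mu,y)\le Le^{-\beta y}$ for $y\ge L$.

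**Lemma 2.5.** Use the plot (P). For all $m$ and $L$ there are $a$ and $L'\ge L$ such that $\mathcal S_m(\beta,L)\subset\mathcal B(a,\beta,L')$ for every $\beta\in[1/L,L]$.

## 3. Main results

### 3.1. A new estimate

Let $X_{(1)}\le\dots\le X_{(n)}$ be the order statistics, with $n\ge3$, and put $\hat Q(y)=X_{(n-\lfloor ne^{-y}\rfloor)}$. The *raw plot* is $h$ with $\hat Q$ in place of $Q$; it is set to $0$ where it is undefined. Its projection on $[-K,K]$ is denoted by $\hat h$. Put
$$\sigma(y)=e^{y/2}/\sqrt n,\qquad\kappa=1200Ke^{2K},\qquad s(y)=\kappa\,\sigma(y).$$
At the level $y=\log(n/k)$, which corresponds to the $k$ largest observations, $\sigma(y)=k^{-1/2}$.

**Lemma 3.1 (Deviation inequality).** Write $X_i=Q(E_i)$ with $E_i$ i.i.d. standard exponential. For each integer $j\ge3$ and each $\lambda\ge1$ there is an event $\Omega(j,\lambda)$, defined by the $E_i$ alone, of probability at least $1-2e^{-\lambda^2}$. It is the whole space if $j\ge\log n$. On this event, for all $K$ and $y_0\le j$ such that $F\in\mathcal A(K,y_0)$,
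$$|\hat h(y)-h(y)|\le\lambda s(y)\qquad\text{for all }y\in[j,j+1].$$

Let $J=\lceil\log n\rceil$ and $\mathbb G=\{0,1/n,2/n,\dots\}$. Let $\mathbb M_a$ be the set of filters supported in $\mathbb G\cap[0,J]$ with $\|\mu\|\le a$. We call $a$ the *budget*; it ranges over $1,2,4,\dots$

Given $K$, $y_0$ and $\lambda\ge1$, let $\hat y_a$ be the smallest integer $y\ge y_0$ for which some $\mu\in\mathbb M_a$ and $g\in[-K,K]$ satisfy
$$|\mu\hat h(z)-g|\le3\lambda a\,s(z)\qquad\text{for all }z\in\mathbb G,\ z\ge y. \tag{3.1}$$
In words, the filtered plot has a plateau of height $g$ from the level $y$ on. The constraints with $z\ge J$ hold automatically. So $\hat y_a$ exists, and (3.1) is a finite linear feasibility problem.

Let $(\hat\mu_a,\hat g_a)$ be a solution at $y=\hat y_a$, and put $r_a=\lambda s(\hat y_a)$. Ties are always broken lexicographically. For a maximal budget $A$, itself a power of two, define
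$$\hat\gamma_A=\hat g_{\hat a},\qquad\hat a=\arg\min_{a\le A}\,a\,r_a .$$

### 3.2. Rates of convergence

**Theorem 3.2 (Oracle inequality).** Let $F\in\mathcal A(K,y_0)$, $\delta\in(0,1)$ and $\lambda=\sqrt{\log(2J/\delta)}$. With probability at least $1-\delta$, for every $A$,
$$|\hat\gamma_A-\gamma|\le20A\,\inf_{\|\mu\|\le A}\ \inf_{y\ge y_0}\big\{B(\mu,y)+\lambda\|\mu\|s(y)\big\},$$
where the first infimum runs over all filters.

An oracle who knows the best pair $(\mu,y)$ has an error of order $B(\mu,y)+\|\mu\|\sigma(y)$. The estimator loses at most a factor of order $A\sqrt{\log\log n}$ against it. The next result shows that the whole product is necessary.

**Theorem 3.3 (Lower bound).** Use the plot (H). There are absolute constants $c>0$ and $n_0$ with the following property. Let $n\ge n_0$ and $5\le A\le n^{1/10}$, and let $\tilde\gamma$ be any estimator. Then there are $F\in\mathcal A(2,3)$, $y\ge3$ and a filter $\mu$ such that $\|\mu\|\le A$, $B(\mu,y)=0$, and
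$$\mathbb P_F\big(|\tilde\gamma-\gamma|\ge cA^2\sqrt{\log\log n}\;\sigma(y)\big)\ge1/2 .$$

To handle expansions of every order, $A$ must tend to infinity, and Theorem 3.2 then loses a diverging factor. This loss can be avoided when the remaining bias decays like $e^{-\beta y}$. The factor $\lambda$ is the cost of scanning all levels. At a few levels chosen by an independent sample the noise is much smaller, and the difference pays for a large budget.

Split the data into two halves. To simplify notation, let each have size $n\ge100$. Put
$$\lambda=\sqrt{2\log\log n},\qquad D=\lceil\log\lambda\rceil,\qquad y_0=\lceil\sqrt{\log n}\rceil,$$
and let $A$ be the largest power of two not exceeding $D$.

1. From the first half, set $K=2+|\text{raw plot at }y_0|$. Compute $\hat y_a$, $\hat g_a$ and $r_a$ for all $a\le A$.
2. Let $\tilde h$ be the raw plot of the second half, projected on $[-K,K]$, and put $z_a=\hat y_a+D$. Minimize
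$$\max_{z\in\mathbb G\cap[z_a,z_a+A]}\frac{|\mu\tilde h(z)-g|}{s(z)}$$
over $g\in[-K,K]$ and $\mu\in\mathbb M_A$ supported in $[0,A]$. Call the minimizing height $\tilde g_a$.
3. Let $\check g_a$ be the projection of $\tilde g_a$ on $[\hat g_a-6A^2r_a,\ \hat g_a+6A^2r_a]$, and put $I_a=[\check g_a-r_a,\ \check g_a+r_a]$.
4. Start from $\check g_A$ and project successively on $I_A,I_{A/2},\dots,I_1$. The result is $\hat\gamma$.

The estimator $\hat\gamma$ depends on the data only.

**Theorem 3.4 (Adaptation to the filter, the budget and the threshold).** For every $L\ge1$ there is a constant $C_L$ such that, for every $a\ge1$, as $n\to\infty$,
$$\sup_{1/L\le\beta\le L}\ \sup_{F\in\mathcal B(a,\beta,L)}\mathbb P_F\Big(|\hat\gamma-\gamma|>C_L\,a^2\Big(\frac{\log\log n}{n}\Big)^{\frac\beta{2\beta+1}}\Big)\longrightarrow0 .$$

Combining this with Lemma 2.5 gives the result announced in the introduction.

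**Corollary 3.5.** With the plot (P), $\hat\gamma$ satisfies (1.3) for every $m$ and $L$. In particular, suppose that for every $\beta$ the distribution $F$ belongs to some $\mathcal S_m(\beta,L)$. Then $\hat\gamma-\gamma=O_{\mathbb P}(n^{-1/2+\epsilon})$ for every $\epsilon>0$.

By Lemma 2.2, the last statement covers the Student, Fisher, Burr and non-Gaussian symmetric stable laws, and their finite mixtures. Direct expansion of $Q$ shows that it also covers the logistic law and all generalized extreme value laws.

The rate (1.3) is optimal because $\mathcal S_0(\beta,L)\subset\mathcal S_m(\beta,L)$. The lower bound for $m=0$ is that of Carpentier and Kim (2015). We restate it for the present classes and for both signs of $\gamma$, and prove it with their construction.

**Proposition 3.6.** Let $1/L\le\beta_-<\beta_+\le L$ and $0<|\gamma_0|<L$. For all large $n$ and every estimator $\tilde\gamma$,
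$$\sup_{\beta_-\le\beta\le\beta_+}\ \sup_{F\in\mathcal S_0(\beta,L)}\mathbb P_F\Big(|\tilde\gamma-\gamma|\ge\frac{|\gamma_0|}6\Big(\frac{\log\log n}{n}\Big)^{\frac\beta{2\beta+1}}\Big)\ge\frac12 .$$
This remains true if $\gamma$ is restricted to a fixed neighbourhood of $\gamma_0$.

### 3.3. Additional remarks on the estimate

**Kernel estimators.** Let $\mathcal K$ be a signed kernel on $(0,1]$ with integral $1$. The estimator of Csörgő, Deheuvels and Mason (1985) is
$$\sum_{i\le k}\frac ik\,\mathcal K\Big(\frac ik\Big)\log\frac{X_{(n-i+1)}}{X_{(n-i)}}=\int W(v-y)\,d\log\hat Q(v),$$
where $y=\log(n/k)$ and $W(u)=e^{-u}\mathcal K(e^{-u})\mathbf 1\{u\ge0\}$. Its deterministic bias is $b_W(y)=\int W(v-y)\,d\log Q(v)-\gamma$.

For the plot (H) and $\mu(du)=W(u)\,du$, Fubini's theorem gives $\mu h(y)-\gamma=\int\Lambda(u)b_W(y+u)\,du$. Hence
$$B(\mu,y)\le\sup_{z\ge y}|b_W(z)|,\qquad\|\mu\|=\int_0^1|\mathcal K(t)|\,t^{-1/2}dt .$$
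Theorem 3.2 therefore compares $\hat\gamma_A$ with all kernels for which this integral is at most $A$, including kernels designed with full knowledge of $F$. Hill's estimator has $\|\mu\|=2$.

**Nonlinear corrections.** One may ask whether some other method could do much better than the best filter. Use the plot (H), and fix $F$ with $\log Q(y)=\int_0^y\eta$, where $\eta:[0,\infty)\to[1/L,L]$ is $L$-Lipschitz and tends to $\gamma$.

Let $\mathcal M(F)$ be the set of distributions $G$ with $\log Q_G(y)=\int_0^y\eta_G$, where
$$\eta_G=g+\nu(\eta-\gamma),\qquad\frac1{2L}\le\eta_G\le2L,$$
for some $g\in\mathbb R$ and some signed measure $\nu$ on $[0,\infty)$ of total variation at most $2$. The index of $G$ is $g$. In this model the bias function $\eta-\gamma$ is known up to shifts of the level and linear combinations. Put
$$R_n(F)=\inf_\mu\big\{B(\mu,0)+\|\mu\|/\sqrt n\big\}.$$
Shifting a filter by $y$ multiplies its norm by $e^{y/2}$, so this infimum includes the choice of the threshold.

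**Theorem 3.7.** There are $c,C>0$, depending only on $L$, such that the following hold.

**A.** Every estimator satisfies
$$\sup_{G\in\mathcal M(F)}\mathbb P_G\big(|\tilde\gamma-\gamma(G)|\ge cR_n(F)/\sqrt{\log n}\big)\ge1/4 .$$

**B.** Take $K=2L$, $y_0=3$ and $\lambda$ as in Theorem 3.2. There is a filter $\mu$ such that, for each $G\in\mathcal M(F)$, with probability at least $1-\delta$,
$$|\mu\hat h(3)-\gamma(G)|\le C\lambda R_n(F),$$
and $|\hat\gamma_A-\gamma(G)|\le CA\lambda R_n(F)$ for all $A\ge2\sqrt n\,R_n(F)$.

Thus $R_n(F)$ is the minimax risk over $\mathcal M(F)$ up to logarithms, for each such $F$. Suppose that some estimator, built with knowledge of $F$, has error below $V/\sqrt n$ with probability above $3/4$, uniformly on $\mathcal M(F)$. Then $\hat\gamma_A$, with a suitable $A$ of order $V\sqrt{\log n}$, has error of order at most $V^2\lambda\log n/\sqrt n$.

**Scope.** The numerical constants have not been optimized. The budget in Theorem 3.4 grows very slowly, so that theorem is an asymptotic statement; the finite-sample guarantee is Theorem 3.2. Laws whose bias decays only like a power of $y$, such as the normal law, are covered by Theorem 3.2 but belong to no class $\mathcal S_m$.

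## 4. Technical proofs

Let $F\in\mathcal A(K,y_0)$. Write $f=\log Q$ for the plot (H) and $f=Q$ for the plot (P). By monotonicity, $f(y+3)-f(y-1)\le\sum_{i=-2}^2\Delta f(y+i)$. Hence, for $y\ge y_0$,
$$f(y+3)-f(y-1)\le\begin{cases}5K&\text{for (H)},\\5e^{2K}\Delta f(y)&\text{for (P)}.\end{cases} \tag{4.1}$$

### Proof of Lemma 3.1

Put $\sigma_*=\sigma(j+4)$. If $\lambda\sigma_*>1/4$, which includes the case $j\ge\log n$, then $\lambda s(y)\ge2K$ on $[j,j+1]$. The bound then holds surely, and we let $\Omega(j,\lambda)$ be the whole space. From now on, $\epsilon:=4\lambda\sigma_*\le1$.

**Step 1: Exponential order statistics.** Let $k(v)=\lfloor ne^{-v}\rfloor$ and $\hat E(v)=E_{(n-k(v))}$, so that $\hat Q=Q\circ\hat E$. Define
$$\Omega(j,\lambda)=\Big\{\sup_{0<v\le j+4}|\hat E(v)-v|\le\epsilon\Big\}.$$
By the representation of Rényi (1953), $E_{(n-k)}=\sum_{l=k+1}^nZ_l/l$, with $Z_l$ i.i.d. standard exponential. Put $k_0=k(j+4)$; then $k_0\ge1/(2\sigma_*^2)$. For $v\le j+4$, comparison with integrals gives
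$$\Big|\sum_{l=k(v)+1}^n\frac1l-v\Big|\le\frac1{k_0}\le\frac{\lambda\sigma_*}2 .$$
The sums $N_k=\sum_{l=k+1}^n(Z_l-1)/l$ form a martingale as $k$ decreases. We have $\mathbb Ee^{t(Z_l-1)}\le e^{t^2}$ for $|t|\le1/2$, and $\sum_{l>k_0}l^{-2}\le1/k_0$. Take $\theta=\lambda\sqrt{k_0}$, which is at most $k_0/2$. Doob's inequality applied to $e^{\pm\theta N_k}$ gives
$$\mathbb P\Big(\max_{k\ge k_0}|N_k|\ge2\lambda/\sqrt{k_0}\Big)\le2e^{-2\lambda^2+\lambda^2}=2e^{-\lambda^2}.$$
Since $2\lambda/\sqrt{k_0}+\lambda\sigma_*/2\le\epsilon$, the event $\Omega(j,\lambda)$ has the stated probability.

**Step 2: Transfer to the plot.** Work on $\Omega(j,\lambda)$. Let $y\in[j,j+1]$, and note that $\epsilon\le30\lambda\sigma(y)$. Put $\hat f=f\circ\hat E$. For $x\in\{y,y+1\}$, monotonicity gives
$$|\Delta\hat f(x)-\Delta f(x)|\le\int_x^{x+2}\{f(v+\epsilon)-f(v-\epsilon)\}\,dv\le2\epsilon\,\{f(x+3)-f(x-1)\}.$$
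For (H), this is at most $300K\lambda\sigma(y)$ by (4.1).

For (P), the relative errors of $\Delta\hat Q(y)$ and $\Delta\hat Q(y+1)$ are at most $t=300e^{2K}\lambda\sigma(y)$. If $t\le1/2$, the raw plot is within $4t\le\lambda s(y)$ of $h(y)$. If $t>1/2$, then $\lambda s(y)=4Kt\ge2K$ and the bound is trivial.

In both cases, projection on $[-K,K]$ does not increase the error. ∎

### Three deterministic lemmas

We use repeatedly that $s(y+u)=e^{u/2}s(y)$. Thus $|\phi|\le ts$ on $y+\operatorname{supp}\mu$ implies $|\mu\phi(y)|\le t\|\mu\|s(y)$.

**Lemma 4.1 (Two plateaus have close heights).** Let $\mu,\mu'$ be finitely supported filters and let $\phi$ be a function. Suppose that $|\mu\phi-g|\le ts$ on $y+\operatorname{supp}\mu'$ and $|\mu'\phi-g'|\le t's$ on $y+\operatorname{supp}\mu$. Then
$$|g-g'|\le(t\|\mu'\|+t'\|\mu\|)\,s(y).$$

*Proof.* Filters commute and preserve constants. Hence $g-g'=\mu(\mu'\phi-g')(y)-\mu'(\mu\phi-g)(y)$. ∎

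**Lemma 4.2 (Rounding).** Let $F\in\mathcal A(K,y_0)$ and let $\mu$ be a filter with $\|\mu\|\le a$. Let $\mu^\circ$ be its image under $u\mapsto u^\circ=\min(\lfloor nu\rfloor/n,J)$. Then $\mu^\circ\in\mathbb M_a$, and $|\mu^\circ h-\mu h|\le a\,s(0)$ on $[y_0,\infty)$.

*Proof.* The norm does not increase, because $u^\circ\le u$. The function $\Delta f$ is absolutely continuous, with $|(\Delta f)'(y)|\le f(y+2)-f(y)$ almost everywhere. By (4.1), $h$ is therefore $\kappa$-Lipschitz on $[y_0,\infty)$. So $|h(z+u)-h(z+u^\circ)|$ is at most $\kappa/n$ if $u\le J$, and at most $2K$ if $u>J$. In both cases it is at most $e^{u/2}s(0)$. ∎

Let $\Omega=\bigcap_{j\ge y_0}\Omega(j,\lambda)$. By Lemma 3.1, $\mathbb P(\Omega)\ge1-2Je^{-\lambda^2}$.

**Lemma 4.3.** Let $F\in\mathcal A(K,y_0)$ and let $a$ be a power of two. Let $y^*\ge y_0$ be an integer, and put $r^*=\lambda s(y^*)$. Suppose that a filter $\mu$ satisfies $\|\mu\|\le a$ and $B(\mu,y^*)\le ar^*$. Then, on $\Omega$, we have $r_a\le r^*$, and for every budget $b$,
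$$|\hat g_b-\gamma|\le6ab\max(r_b,r^*).$$

*Proof.* For $z\ge y^*$, Lemmas 3.1 and 4.2 give
$$|\mu^\circ\hat h(z)-\gamma|\le\lambda a\,s(z)+a\,s(0)+ar^*\le3\lambda a\,s(z).$$
So $(\mu^\circ,\gamma)$ satisfies (3.1) at $y^*$, and $\hat y_a\le y^*$. Now apply Lemma 4.1 to $(\mu^\circ,\gamma)$ and $(\hat\mu_b,\hat g_b)$ at the level $\max(y^*,\hat y_b)$. ∎

### Proof of Theorem 3.2

Work on $\Omega$, which has probability at least $1-\delta$. Fix a filter $\mu$ with $\|\mu\|\le A$ and a level $y\ge y_0$. Let $a\le A$ be the power of two with $\|\mu\|\le a<2\|\mu\|$. Let $y^*$ be the smallest integer at least $y$ such that $a\lambda s(y^*)\ge B(\mu,y)$, and put $r^*=\lambda s(y^*)$. By minimality,
$$ar^*\le e^{1/2}\max\{2\lambda\|\mu\|s(y),\ B(\mu,y)\}.$$
Lemma 4.3 and the definition of $\hat a$ give $\hat ar_{\hat a}\le ar_a\le ar^*$. Using Lemma 4.3 again,
$$|\hat\gamma_A-\gamma|\le6a\max(\hat ar_{\hat a},\hat ar^*)\le6A\,ar^*.$$
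The result follows because $12e^{1/2}<20$. ∎

### Proof of Theorem 3.4

We may assume that $a$ is a power of two. Let $F\in\mathcal B(a,\beta,L)$, with filter $\mu$. Below, "$n$ large" depends only on $a$ and $L$. In particular we take $A\ge\max(a,L,2)$ and $y_0\ge L+2$.

**Step 1: An event of high probability.** Let $\Omega$ be as above, for the first half of the data. Its complement has probability at most $2J/(\log n)^2$.

On $\Omega$, apply Lemma 3.1 with the bound $L+2$ in place of $K$. For large $n$, the raw plot at $y_0$, projected on $[-L-2,L+2]$, is within $1/2$ of $h(y_0)$ and so within $1$ of $\gamma$. The projection is then inactive. Hence $|\gamma|+1\le K\le L+3$, and $F\in\mathcal A(K,y_0)$.

For the second half, let $\tilde\Omega$ be the intersection of the events $\Omega(j,\lambda^{1/4})$ over the integers $j\in[z_b,z_b+2A]$ and the budgets $b\le A$. The $z_b$ depend only on the first half. Conditionally on that half, $\tilde\Omega$ fails with probability at most $2A(2A+1)e^{-\sqrt\lambda}$, which tends to $0$. We work on $\Omega\cap\tilde\Omega$.

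**Step 2: The first-stage estimates.** Put
$$y^*=\Big\lceil\frac{\log(L^2n/\lambda^2)}{2\beta+1}\Big\rceil,\qquad r^*=\lambda s(y^*).$$
For large $n$ we have $y^*\ge y_0$, and
$$Le^{-\beta y^*}\le r^*\le\kappa e^{1/2}L\,(\lambda^2/n)^{\beta/(2\beta+1)}. \tag{4.2}$$
By Lemma 4.3, $r_a\le r^*$ and
$$|\hat g_b-\gamma|\le6a^2\max(r_b,r^*)\qquad(b\le a). \tag{4.3}$$

**Step 3: The second-stage estimates.** The filter $\mu^\circ$ belongs to $\mathbb M_A$ and is supported in $[0,A]$. For $z\in[z_b,z_b+A]$,
$$|\mu^\circ\tilde h(z)-\gamma|\le t\,s(z),\qquad t=2a\lambda^{1/4}+B(\mu,z_b)/s(z_b).$$
The minimizer that defines $\tilde g_b$ satisfies the same bound at the points of $\mathbb G$ in this interval. Lemma 4.1 gives
$$|\tilde g_b-\gamma|\le2At\,s(z_b)\le4A^2\lambda^{1/4}s(z_b)+2A\,B(\mu,z_b).$$
We have $s(z_b)=e^{D/2}r_b/\lambda\le e^{1/2}\lambda^{-1/2}r_b$ and $A\le1+\log\lambda$. So the first term is at most $r_b$ for large $n$.

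Suppose that $r_b>r^*/A^2$. Then $\hat y_b>y^*-4\log A$, so $z_b-y^*>D-4\log D$. By (4.2), the second term is at most $2De^{-(D-4\log D)/L}r^*$, which is at most $r^*$ for large $n$. Thus
$$|\tilde g_b-\gamma|\le r_b+r^*\qquad\text{whenever }r_b>r^*/A^2. \tag{4.4}$$

**Step 4: The intervals $I_b$ are close to $\gamma$.** Let $b\le a$. There are three cases.

- If $r_b\ge r^*$, then $\gamma$ lies in $[\hat g_b-6A^2r_b,\hat g_b+6A^2r_b]$ by (4.3). The projection does not increase the error, so $|\check g_b-\gamma|\le r_b+r^*$ by (4.4).
- If $r^*/A^2<r_b<r^*$, we use that $\check g_b$ lies between $\tilde g_b$ and $\hat g_b$. By (4.3) and (4.4), $|\check g_b-\gamma|\le6a^2r^*$.
- If $r_b\le r^*/A^2$, then $|\check g_b-\hat g_b|\le6r^*$. By (4.3), $|\check g_b-\gamma|\le12a^2r^*$.

In every case, $\operatorname{dist}(\gamma,I_b)\le12a^2r^*$.

**Step 5: The successive projections.** The interval $I_a$ has length $2r_a\le2r^*$. After the projection on $I_a$, the error is therefore at most $14a^2r^*$.

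The projection of a point $x$ on an interval $I$ lies within $\max\{|x-\gamma|,\operatorname{dist}(\gamma,I)\}$ of $\gamma$. By Step 4, the remaining projections preserve the bound. Hence $|\hat\gamma-\gamma|\le14a^2r^*$. The theorem follows from (4.2), since $\kappa$ is bounded in terms of $L$. ∎

### Proof of Lemma 2.5

All implicit constants depend only on $m$ and $L$. Put $d=\int\Lambda(u)e^{\gamma u}du\in[e^{-2L},e^{2L}]$ and $w=\mathbf 1_{[1,2]}-\mathbf 1_{[0,1]}$. For $y\ge L$,
$$\Delta Q(y)=c_1d\,e^{\gamma y}\{1+p_1(y)+O(e^{-\beta y})\},\qquad p_1(y)=\frac1d\int w(u)e^{\gamma u}p(y+u)\,du.$$
The function $p_1$ is an exponential polynomial of order at most $m$. Its exponents are among those of $p$, and $p_1=O(e^{-y/L})$. In particular, $|h-\gamma|\le1/2$ beyond a level that depends only on $L$.

Let $N=\lceil L^2\rceil$ and $p_2=\sum_{k=1}^N(-1)^{k+1}p_1^k/k$. Since $\beta\le L$, Taylor's formula for the logarithm gives
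$$h(y)=\gamma+q(y)+O(e^{-\beta y}),\qquad q(y)=p_2(y+1)-p_2(y).$$
The order of a product is at most the product of the orders. So $q$ has order at most $M=\sum_{k=1}^Nm^k$, and its exponents have real parts at least $1/L$.

List these exponents $\rho$, each repeated one more time than the degree of its polynomial. Let $\boldsymbol\delta_u$ be the point mass at $u$, and form the convolution of the complex measures
$$\frac{\boldsymbol\delta_1-e^{-\rho}\boldsymbol\delta_0}{1-e^{-\rho}}. \tag{4.5}$$
An empty convolution is $\boldsymbol\delta_0$. Each factor has mass $1$ and norm at most $3/(1-e^{-1/L})$. It lowers the degree of the polynomial attached to $e^{-\rho y}$ and raises none of the others. So the convolution annihilates $q$.

Its real part $\mu$ is a filter that also annihilates the real function $q$. It is supported in $[0,M]$, and $\|\mu\|\le a:=\{3/(1-e^{-1/L})\}^M$. Thus $B(\mu,y)=O(e^{-\beta y})$, and it remains to take $L'$ large. ∎

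### Proofs of the lower bounds

Below, $E$ is standard exponential and $\mathrm{KL}$ is the Kullback–Leibler divergence.

**Lemma 4.4.** Let $\eta_0,\eta_1:[0,\infty)\to[1/L,L]$ be continuous, and let $\eta_0$ be $L$-Lipschitz. Let $G_i$ be the law of $\exp\int_0^E\eta_i$. Then
$$\mathrm{KL}(G_1,G_0)\le9L^8\int_0^\infty(\eta_1-\eta_0)^2e^{-v}\,dv.$$

*Proof.* Put $\psi_i(v)=\int_0^v\eta_i$ and $T=\psi_0^{-1}\circ\psi_1$. Then $T(0)=0$ and $T'=\eta_1/(\eta_0\circ T)\ge L^{-2}$. The divergence equals that of the law of $T(E)$ from the law of $E$. A change of variables and an integration by parts give
$$\mathrm{KL}(G_1,G_0)=\mathbb E\{T(E)-E-\log T'(E)\}=\mathbb E\{T'(E)-1-\log T'(E)\}. \tag{4.6}$$
Since $x-1-\log x\le(x-1)^2/x$, this is at most $L^2\,\mathbb E\{T'(E)-1\}^2$.

Let $\xi=\eta_1-\eta_0$ and $\Xi=\psi_1-\psi_0$. Then $|T(v)-v|\le L|\Xi(v)|$, so $|T'-1|\le L|\xi|+L^3|\Xi|$. Integration by parts gives $\mathbb E\,\Xi(E)^2=2\,\mathbb E\,\Xi(E)\xi(E)$, whence $\mathbb E\,\Xi(E)^2\le4\,\mathbb E\,\xi(E)^2$. Therefore $\mathbb E\{T'(E)-1\}^2\le9L^6\,\mathbb E\,\xi(E)^2$. ∎

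**Proof of Theorem 3.3.**

**Step 1: A finite family of distributions.** Put $\rho=5/A\le1$ and $M=\lfloor(\log n)/12\rfloor-1$. For $1\le j\le M$, define
$$y_j=2j+2,\qquad w_j=e^{-\rho y_j},\qquad t_j=\frac{\sigma(y_j)\sqrt{\log M}}{500\rho^2},\qquad\rho_j=\frac{\rho}{1-t_j/w_j}.$$
We have $y_j\le(\log n)/6$ and $A\le n^{1/10}$. Hence $t_j/w_j\le n^{-1/20}\sqrt{\log M}\le1/2$ for large $n$.

Let $\eta_0(v)=1+e^{-\rho v}$. Let $\eta_j=\eta_0$ on $[0,y_j]$, and
$$\eta_j(y_j+u)=1+t_j+(w_j-t_j)e^{-\rho_ju},\qquad u\ge0.$$
These functions are continuous, with values in $[1,2]$. Let $F_j$ be the law of $\exp\int_0^E\eta_j$. Its plot is $h(y)=\int\Lambda(u)\eta_j(y+u)\,du$. So $F_j\in\mathcal A(2,3)$, and $\gamma(F_j)=1+t_j$ for $j\ge1$.

**Step 2: Each $F_j$ has an exact filter.** On $[y_j,\infty)$, the function $h-\gamma(F_j)$ is a multiple of $e^{-\rho_jy}$. The filter $\mu_j$ given by (4.5) with exponent $\rho_j$ thus has $B(\mu_j,y_j)=0$. Since $\rho_j\ge\rho$,
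$$\|\mu_j\|\le\frac{e^{1/2}+1}{1-e^{-\rho}}\le\frac5\rho=A.$$

**Step 3: The divergences.** For $u\ge0$,
$$(\eta_j-\eta_0)'(y_j+u)=w_j\rho\,(e^{-\rho u}-e^{-\rho_ju})\in[0,\ 2\rho^2t_ju],$$
because $\rho_j-\rho\le2\rho t_j/w_j$. Hence $0\le(\eta_j-\eta_0)(y_j+u)\le\rho^2t_ju^2$. Lemma 4.4 with $L=2$ gives
$$n\,\mathrm{KL}(F_j,F_0)\le9\cdot2^8\cdot24\;n\rho^4t_j^2e^{-y_j}\le\tfrac14\log M .$$

**Step 4: Conclusion.** We have $t_{j+1}=et_j$. By Lemma 5.1 in the Appendix, for some $j$ the error under $F_j$ is at least $t_j/3$ with probability at least $1/2$. Finally, $t_j/3\ge cA^2\sqrt{\log\log n}\,\sigma(y_j)$ for an absolute constant $c$. ∎

**Proof of Proposition 3.6.** Put $\ell=\log(n/\log\log n)$. Let $y_1<\dots<y_M$ be the even integers between $\ell/(2\beta_++1)$ and $\ell/(2\beta_-+1)$, so that $M$ is of order $\log n$. Define $\beta_j\in[\beta_-,\beta_+]$ by $y_j=\ell/(2\beta_j+1)$, and put
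$$\epsilon_j=\tfrac12e^{-\beta_jy_j}=\tfrac12\sqrt{\log\log n}\;\sigma(y_j)=\tfrac12(\log\log n/n)^{\beta_j/(2\beta_j+1)}.$$
Let $F_j$ have quantile function $Q_j(v)=\gamma_0^{-1}\exp[\gamma_0\{v+\epsilon_j(v-y_j)_+\}]$, and let $Q_0(v)=\gamma_0^{-1}e^{\gamma_0v}$.

Then $Q_j$ has the form in Definition 2.1, with index $\gamma_j=\gamma_0(1+\epsilon_j)$, $p=0$ and
$$\varepsilon(v)=\gamma_j^{-1}\big[\exp\{\gamma_0\epsilon_j(y_j-v)_+\}-1\big].$$
For large $n$, $|\varepsilon(v)|\le2\epsilon_j(y_j-v)_+\le\beta_j^{-1}e^{-\beta_jv}$. So $F_j\in\mathcal S_0(\beta_j,L)$.

The computation (4.6), with $T(v)=v+\epsilon_j(v-y_j)_+$, gives
$$n\,\mathrm{KL}(F_j,F_0)\le ne^{-y_j}\epsilon_j^2/2=(\log\log n)/8\le\tfrac14\log M$$
for large $n$. Apply Lemma 5.1 with $t_j=|\gamma_0|\epsilon_j$. ∎

**Proof of Theorem 3.7.** Write $R=R_n(F)$ and $\bar h=h-\gamma$.

**A.** We use the duality between linear estimation and two-point testing, as in Donoho (1994). The function $\bar h$ lies in the space $C_0$ of continuous functions on $[0,\infty)$ that vanish at infinity. Also $|\bar h|\le L$ and $R\le2L$.

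Let $\mathcal V$ be the space of finitely supported signed measures on $[0,\infty)$. Give $C_0\times\mathcal V$ the norm $\|\phi\|_\infty+\|\mu\|/\sqrt n$. On the subspace $\{(\mu\bar h,\mu):\mu\in\mathcal V\}$, consider the linear functional with value $R\,\mu([0,\infty))$. By the definition of $R$, its norm is at most $1$. By the Hahn–Banach theorem it has an extension $\Phi$ of norm at most $1$.

By the Riesz theorem, $\Phi(\phi,0)=\int\phi\,d\nu$ for a signed measure $\nu$ of total variation at most $1$. Taking $\mu=\boldsymbol\delta_u$ gives $R=\nu\bar h(u)+\Phi(0,\boldsymbol\delta_u)$. So the continuous function $\xi=R-\nu\bar h$ satisfies $|\xi|\le\min(\sigma,3L)$, and
$$\int_0^\infty\xi(v)^2e^{-v}dv\le\frac{\log n+9L^2}n .$$

Let $\epsilon=c_1/\sqrt{\log n}$, with $c_1\le1/(6L^2)$, and put
$$\eta_G=\eta+\epsilon\xi=\gamma+\epsilon R+(\boldsymbol\delta_0-\epsilon\,\nu*\Lambda)(\eta-\gamma).$$
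This defines $G\in\mathcal M(F)$ with $\gamma(G)=\gamma+\epsilon R$. By Lemma 4.4, $n\,\mathrm{KL}(G,F)\le1/2$ if $c_1$ is small enough in terms of $L$. By Pinsker's inequality, the laws of the two samples are within $1/2$ in total variation. Hence any estimator errs by at least $\epsilon R/2$ with probability at least $1/4$, under $F$ or under $G$.

**B.** Choose a filter $\mu$ with $B(\mu,0)+\|\mu\|/\sqrt n\le2R$. Let $G\in\mathcal M(F)$ be given by $(g,\nu)$. Then $G\in\mathcal A(2L,3)$, and its plot is $g+\nu\bar h$. The bias of $\mu$ under $G$ is therefore at most $2B(\mu,0)\le4R$. Also $\|\mu\|\le2\sqrt nR$, and so $\|\mu\|s(3)\le2\kappa e^{3/2}R$. Both bounds now hold on $\Omega$, the first by Lemma 3.1 and the second by the proof of Theorem 3.2. ∎

## 5. Appendix

**Lemma 5.1.** Let $M\ge16$, and let $F_0,\dots,F_M$ satisfy $n\,\mathrm{KL}(F_j,F_0)\le\frac14\log M$. Suppose that $\gamma(F_j)=\gamma_0\pm t_j$ for $1\le j\le M$, with a common sign and $t_{j+1}=et_j>0$. Then every estimator satisfies
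$$\max_{1\le j\le M}\mathbb P_{F_j}\big(|\tilde\gamma-\gamma(F_j)|\ge t_j/3\big)\ge1/2 .$$

*Proof.* The intervals with centres $\gamma(F_j)$ and radii $t_j/3$ are disjoint, since $e>2$. So $\tilde\gamma$ defines a test of a uniformly distributed index $j$. By Fano's inequality (Cover and Thomas, 2006, Chapter 2), its error probability is at least $1-(I+\log2)/\log M$, where $I$ is the mutual information between $j$ and the sample. Finally, $I\le M^{-1}\sum_jn\,\mathrm{KL}(F_j,F_0)$ and $\log2\le\frac14\log M$. ∎

**Proof of Lemma 2.2.** Exponential polynomials are closed under sums, products, differentiation and increasing affine changes of variable. By Taylor's formula, if $\phi$ is analytic at $0$ with $\phi(0)=0$, then $\phi$ preserves the class of functions of the form "exponential polynomial $+\,O(e^{-\beta y})$".

Put $x(w)=(Ce^w)^{1/\alpha}$. It follows that
$$-\log\{1-F(x(w))\}=w-q(w)+O(e^{-\beta w})$$
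for an exponential polynomial $q$. Define $v=v(y)$ by $Q(y)=x(y+v)$. Since $1-F(Q(y))\le e^{-y}\le1-F(Q(y)-)$ and $q$ is continuous, we get $v\to0$ and
$$v=q(y+v)+O(e^{-\beta y}). \tag{5.1}$$
Under (1.1) we have $q=0$, and all constants so far are uniform over compact parameter sets.

In general, choose $\rho\in(0,\beta]$ smaller than the real parts of all exponents of $q$. We claim that for each $k\ge1$ there is an exponential polynomial $v_k$ with
$$v=v_k+O(e^{-\min(k\rho,\beta)y}).$$
For $k=1$, take $v_1=0$. Suppose that the claim holds for $k$. Since $q'=O(e^{-\rho y})$, (5.1) gives
$$v=q(y+v_k)+O(e^{-\min((k+1)\rho,\beta)y}).$$
For large enough $N$, $q(y+v_k)=\sum_{i<N}q^{(i)}(y)v_k(y)^i/i!+O(e^{-\beta y})$. This sum serves as $v_{k+1}$.

Taking $k\ge\beta/\rho$ and exponentiating, we obtain
$$Q(y)=C^{1/\alpha}e^{y/\alpha}\{1+\tilde p(y)+O(e^{-\beta y})\}$$
for an exponential polynomial $\tilde p$, which vanishes under (1.1). This is the form required in Definition 2.1, once $m$ and $L$ are large enough. ∎
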